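\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\op}[1]{\operatorname{#1}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Db}{\op{D}^b}
\newcommand{\MF}{\op{MF}}

\title{Kernels from noncommutative cobordisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

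\begin{document}

\begin{abstract}
We transfer the wall-crossing kernel of Ballard, Diemer and Favero from a singular birational cobordism to a noncommutative crepant resolution of it. If the kernel is bounded, then it gives the embedding or equivalence predicted by Bondal and Orlov. We prove boundedness for a class of representations of reductive groups of arbitrary rank. These representations need not be quasi-symmetric, and their semi-stable loci may have infinite stabilizers. As an application we obtain a derived equivalence for a flop of smooth projective fivefolds which exchanges a cubic threefold and a Fano threefold of degree $14$.
\end{abstract}

\maketitle

\section{Introduction}

Bondal and Orlov \cite{BO} and Kawamata \cite{Kaw} predicted that a flop of smooth projective varieties induces an equivalence of derived categories, and that a flip induces a fully-faithful functor. Bridgeland proved the first statement for threefolds \cite{Bri}. The extension of the second statement to arbitrary $K$-inequalities was recently disproved \cite{ZZ}.

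Ballard, Diemer and Favero \cite{BDF} proposed a kernel for every flip or flop. They present the birational map as a wall-crossing for $\Gm$ acting on a cobordism $Z=\op{Spec}A$, attach an idempotent kernel $Q$ to $Z$, and restrict $Q$ to the product $U^+\times U^-$ of the semi-stable loci. For smooth $Z$ this recovers the window equivalences of \cite{Seg,HL,BFK}. Singular cobordisms were studied further by Chidambaram and Favero \cite{CF} and by Yeung \cite{Y1,Y2}.

Walls for non-abelian groups are a basic source of singular cobordisms. If $G$ acts on $\op{Spec}R$ and $H$ is the kernel of a character $\chi$, then the cobordism between the quotients for $\chi$ and $\chi^{-1}$ is $\op{Spec}R^H$. The general theory of such walls assumes that the representation is quasi-symmetric \cite{SVdB,HLS}. A second well-understood situation is that of the Pfaffian--Grassmannian equivalence and its relatives \cite{ADS,RS,EHKR}, where all the non-central weights lie on one side of the wall. Other walls have been handled one at a time, as in \cite{DHKR}.

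Our approach is to form $Q$ over a noncommutative crepant resolution $\Lambda$ of $A$, rather than over $A$. Write $\mathcal C^\pm$ for the bounded derived category of equivariant coherent $\Lambda$-modules on $U^\pm$. The following three results are made precise in Theorems~\ref{thm: wc}, \ref{thm: reps} and \ref{thm: flop}.

\begin{thmA}
Let $\Lambda$ be a graded noncommutative crepant resolution of $A$, with $\omega_A\cong A(-a)$, and suppose that $Q(\Lambda)$ is a bounded complex. Then $\mathcal C^+$ embeds in $\mathcal C^-$ if $a\le0$, and $\mathcal C^-$ embeds in $\mathcal C^+$ if $a\ge0$. If $a=0$, the wall-crossing functor defined by $Q(\Lambda)$ is an equivalence.
\end{thmA}

Boundedness of $Q(\Lambda)$ can be decided by convex geometry, once the grading of $\Lambda$ is chosen correctly.

\begin{thmB}
Let $R=\op{Sym}W$, where the representation $W$ of $G$ is regular and dominated in the sense of Definitions~\ref{def: regular} and \ref{def: dominated}. Then the \v Spenko--Van den Bergh resolution of $R^H$ has a grading for which $Q(\Lambda)$ is bounded. In particular, if $\det W$ is trivial, then the two sides of the wall are derived equivalent, with or without a potential.
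\end{thmB}

The representation $W$ is required to be quasi-symmetric only for $H$. This is automatic when the Weyl group contains $-1$. The domination condition interpolates between the two situations mentioned above. For example, Theorem B covers every representation of $\op{GSp}_{2r}$ which is a sum of characters, $n_+$ copies of the standard representation and $n_-$ copies of its dual, with $n_++n_-$ odd and greater than $2r$. These are models of the type introduced by Hori \cite{Hori}, with non-abelian fields of both signs.

\begin{thmC}
Let $Y_{14}\subset\op{Gr}(2,6)$ be a general Fano threefold of degree $14$, with tautological bundle $\mathcal U$. Let $Y_3$ be the associated Pfaffian cubic threefold, with kernel bundle $\mathcal K$. Then the smooth projective fivefolds $\PP_{Y_{14}}(\mathcal U\oplus\OO)$ and $\PP_{Y_3}(\mathcal K\oplus\OO)$ are related by a flop, and their derived categories are equivalent.
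\end{thmC}

This flop is the cone over a fourfold flop studied by Kuznetsov \cite{Kuz}. Kuznetsov's flop has one-dimensional fibers. The fibers of ours over the vertex are the irrational threefolds $Y_{14}$ and $Y_3$.

These results fall short of the conjecture of Bondal and Orlov. We do not construct $\Lambda$ for an arbitrary flop, and even for linear actions the domination condition is a real restriction.

Several ingredients are borrowed. The description of $Q$ by weight truncation, and the duality between the two local cohomologies, are due to Yeung \cite{Y1,Y2}. Comparing two truncations by dualizing is Orlov's method \cite{Orl}. The Koszul argument of Section~\ref{sec: bounded} adapts one of \v Spenko and Van den Bergh \cite{SVdB} to an unbounded polyhedron. The local analysis in Section~\ref{sec: cubic} follows Addington, Donovan and Segal \cite{ADS}.

The sections are arranged as follows.
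\begin{itemize}
\item Section~\ref{sec: orders} constructs $Q(\Lambda)$ and proves Theorem A.
\item Section~\ref{sec: reps} proves Theorem B and specializes it to the classical groups.
\item Section~\ref{sec: flop} proves Theorem C.
\end{itemize}
We work over $\C$. Functors between derived categories are derived, and projective bundles parametrize lines.

\section{Graded orders}\label{sec: orders}

\subsection{Local cohomology}

Let $A$ be a finitely generated $\Z$-graded normal Gorenstein domain. Let $I^\pm\subset A$ be the ideals generated by the elements of positive and of negative degree. Let $j_\pm\colon U^\pm\to\op{Spec}A$ be the complements of $V(I^\pm)$. Local cohomology along $I^\pm$ fits into a triangle
\[
\Gamma_\pm M\to M\to j_{\pm*}j_\pm^*M .
\]
Our convention for twists is $M(i)_j=M_{i+j}$. The word \emph{weight} refers to this grading.

\begin{lemma}[cf.\ \cite{Y1}]\label{lem: duality}
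Let $M\in\Db(\op{mod}^{\Gm}A)$.
\begin{enumerate}
\item The cohomology of $(\Gamma_+M)_i$ is finitely generated over $A_0$, and vanishes for $i\gg0$.
\item We have $(\Gamma_+M)_i=0$ if and only if $\bigl(\Gamma_-\op{RHom}_A(M,\omega_A)\bigr)_{-i}=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a graded surjection $P=P'[x_1,\dots,x_m,y_1,\dots,y_n]\to A$. Here $P'$ is a polynomial ring in weight zero, the $x_k$ have positive weight, and the $y_l$ have negative weight. By duality for this closed immersion we may assume $A=P$. We have
\[
\Gamma_+P=(x_1\cdots x_m)^{-1}P'[x^{-1},y][-m].
\]
Each weight space of this module is finite free over $P'$, and it vanishes in positive weight. The modules $P(j)$ generate $\Db(\op{mod}^{\Gm}P)$, so (1) follows.

Taking the coefficient of $dx\,dy/(x_1\cdots x_my_1\cdots y_n)$ gives a pairing, natural in $M$,
\[
(\Gamma_+M)_i\otimes_{P'}\bigl(\Gamma_-\op{RHom}_P(M,\omega_P)\bigr)_{-i}\to(\Gamma_+\Gamma_-\omega_P)_0\to P'[-m-n].
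\]
For $M=P(j)$ the monomial bases are dual to each other. So this is a perfect pairing of perfect complexes for every $M$, which gives (2).
\end{proof}

\begin{definition}
A \emph{crepant order of index $a$} is a graded $A$-algebra $\Lambda$ of finite global dimension, which is finite as a module over the central ring $A$, and for which
\[
\op{RHom}_A(\Lambda,\omega_A)\cong\Lambda(-a)
\]
as graded bimodules.
\end{definition}

A graded noncommutative crepant resolution of $A$ is a crepant order of index $a$ when $\omega_A\cong A(-a)$. The required isomorphism is the trace pairing.

Fix a crepant order $\Lambda$ of index $a$. Modules are right modules unless stated otherwise. Set
\[
\mathcal D=\Db(\op{mod}^{\Gm}\Lambda),\qquad \mathcal C^\pm=\Db\bigl(\op{coh}^{\Gm}(U^\pm,\Lambda)\bigr).
\]

\subsection{The kernel}

Let $\tilde\Lambda=\bigoplus_{i,j\in\Z}\Lambda_{j-i}$, with matrix multiplication. This is a ring with local units, and its unital modules are the graded $\Lambda$-modules. Let $e$ be the projection to the indices $i\ge0$, and put $E=e\tilde\Lambda e$. Thus $Me=M_{\ge0}$.

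\begin{definition}
The kernel of $\Lambda$ is the complex of bimodules
\[
Q(\Lambda)=\tilde\Lambda e\otimes^{\mathbf L}_Ee\tilde\Lambda .
\]
The associated functor is $\Phi_Q(M)=Me\otimes^{\mathbf L}_Ee\tilde\Lambda$. We say that $\Lambda$ has \emph{Property} $\mathtt B$ if $Q(\Lambda)$ has bounded cohomology.
\end{definition}

The complex $\Phi_Q(M)$ depends only on $M_{\ge0}$. The natural map $\Phi_Q(M)\to M$ is a quasi-isomorphism in weights $\ge0$.

\begin{remark}
For a graded polynomial ring, $Q(\Lambda)$ is the kernel of \cite{BDF}, up to the sign convention for weights; see \cite{Y2}. We will not use this.
\end{remark}

Let $\mathcal P\subset\mathcal D$ be the thick subcategory generated by the modules $\Lambda(-i)$ with $i\ge0$.

\begin{lemma}\label{lem: perfect}
If $\Lambda$ has Property $\mathtt B$, then $\Phi_Q(M)\in\mathcal P$ for every finitely generated graded module $M$.
\end{lemma}

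\begin{proof}
The submodule of $M$ generated by $M_{\ge0}$ is finitely generated. Hence there is a map $P_0\to M$, surjective in weights $\ge0$, where $P_0$ is a finite sum of modules $\Lambda(-i)$ with $i\ge0$. Repeating this with the kernel gives a complex $P_\bullet\to M$ of such sums which is exact in weights $\ge0$. Then $P_\bullet e$ is a projective resolution of $Me$, and $\Phi_Q(M)=P_\bullet$.

Property $\mathtt B$ says that $\Phi_Q$ sends free modules to bounded complexes. Since $M$ has a finite projective resolution, $P_\bullet$ has bounded cohomology. As $\Lambda$ has finite global dimension, $P_\bullet$ is a direct summand in $\mathcal D$ of a sufficiently long finite truncation of itself.
\end{proof}

For $w\in\Z$ define the \emph{window}
\[
\mathbb W_w=\{M\in\mathcal P\mid(\Gamma_+M)_i=0\text{ for all }i\ge w\}.
\]

\begin{proposition}\label{prop: plus}
If $\Lambda$ has Property $\mathtt B$, then $j_+^*\colon\mathbb W_0\to\mathcal C^+$ is an equivalence, with inverse $\Phi_Q\circ j_{+*}$.
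\end{proposition}

\begin{proof}
If $M\in\mathcal P$ and $N\in\mathbb W_0$, then $\op{RHom}(M,\Gamma_+N)=0$. So $j_+^*$ is fully-faithful on $\mathbb W_0$.

Let $\mathcal F$ be an equivariant coherent $\Lambda$-module on $U^+$, and extend it to a finitely generated graded module. The complex $j_{+*}\mathcal F$ is bounded. By Lemma~\ref{lem: duality}(1), each of its cohomology modules agrees in weights $\ge0$ with a finitely generated submodule. Therefore $M=\Phi_Q(j_{+*}\mathcal F)$ lies in $\mathcal P$, by Lemma~\ref{lem: perfect}.

The cone $C$ of $M\to j_{+*}\mathcal F$ has cohomology in negative weights, so it is $I^+$-torsion. It follows that $j_+^*M\cong\mathcal F$ and $\Gamma_+M\cong C[-1]$. Thus $M\in\mathbb W_0$. The sheaves $\mathcal F$ generate $\mathcal C^+$ under shifts and cones, which completes the proof.
\end{proof}

\subsection{Crossing the wall}

Property $\mathtt B$ does not distinguish left modules from right modules. For this reason the same truncation also describes the other side of the wall.

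\begin{proposition}\label{prop: minus}
If $\Lambda$ has Property $\mathtt B$, then $j_-^*\colon\mathbb W_{-a}\to\mathcal C^-$ is an equivalence.
\end{proposition}

\begin{proof}
Let $\Lambda'$ be $\Lambda^{\op{op}}$ with the opposite grading. Then $\tilde\Lambda'=\tilde\Lambda^{\op{op}}$, with the same $e$, so $\Lambda'$ has Property $\mathtt B$. Let $\mathcal P'$ be the thick subcategory generated by the left $\Lambda$-modules $\Lambda(i)$ with $i\ge0$. Proposition~\ref{prop: plus} for $\Lambda'$ says that
\[
\mathbb W'=\{N\in\mathcal P'\mid(\Gamma_-N)_i=0\text{ for all }i\le0\}
\]
is mapped by $j_-^*$ equivalently onto $\Db(\op{coh}^{\Gm}(U^-,\Lambda^{\op{op}}))$.

The functor $M\mapsto M^\vee=\op{RHom}_\Lambda(M,\Lambda)$ is an anti-equivalence between the bounded derived categories of right and left modules. This holds on $\op{Spec}A$ and on $U^-$, compatibly with $j_-^*$. The functor exchanges $\mathcal P$ and $\mathcal P'$. Since $\Lambda$ is crepant,
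\[
\op{RHom}_A(M,\omega_A)\cong M^\vee(-a).
\]
By Lemma~\ref{lem: duality}(2), we have $(\Gamma_+M)_i=0$ if and only if $(\Gamma_-M^\vee)_{-i-a}=0$. Hence duality exchanges $\mathbb W_{-a}$ and $\mathbb W'$.
\end{proof}

\begin{theorem}\label{thm: wc}
Let $\Lambda$ be a crepant order of index $a$ with Property $\mathtt B$.
\begin{enumerate}
\item If $a\le0$, then $\Phi^{wc}=j_-^*\circ\Phi_Q\circ j_{+*}\colon\mathcal C^+\to\mathcal C^-$ is fully-faithful.
\item If $a\ge0$, then there is a fully-faithful functor $\mathcal C^-\to\mathcal C^+$.
\item If $a=0$, then $\Phi^{wc}$ is an equivalence.
\end{enumerate}
\end{theorem}

\begin{proof}
We have $\mathbb W_w\subset\mathbb W_{w'}$ for $w\le w'$. Now apply Propositions~\ref{prop: plus} and \ref{prop: minus}.
\end{proof}

\subsection{Potentials}

Suppose that a torus $\mathbb T$ acts on $A$ and $\Lambda$, preserving the grading. The preceding arguments apply without change to $\mathbb T$-equivariant modules. Let $0\ne w\in A_0$ be semi-invariant. Define $\MF^\pm$ to be the idempotent completion of
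\[
\Db\bigl(\op{coh}^{\Gm\times\mathbb T}(U^\pm,\Lambda/w)\bigr)\big/\op{Perf}.
\]
This is the usual presentation of a category of equivariant matrix factorizations as a singularity category. All categories carry their standard dg enhancements.

\begin{corollary}\label{cor: mf}
If $a=0$ and $\Lambda$ has Property $\mathtt B$, then there is an equivalence $\MF^+\cong\MF^-$ which is linear over the stack $[\op{Spec}A_0/\mathbb T]$.
\end{corollary}

\begin{proof}
The equivariant window is stable under tensoring with perfect complexes on $[\op{Spec}A_0/\mathbb T]$, and the functors $j_\pm^*$ are linear for this action. Passing to ind-completions gives a linear equivalence between the unbounded derived categories of equivariant $\Lambda$-modules on $U^+$ and $U^-$.

Now take modules over $A_0/w$ on both sides. Since $w$ is a non-zero-divisor on $\Lambda$, we get an equivalence between the derived categories of $\Lambda/w$-modules. Perfect complexes are the compact objects. Bounded coherent complexes are those whose underlying $\Lambda$-module is compact. Both classes are preserved, so the equivalence passes to the quotient.
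\end{proof}

\section{Representations of reductive groups}\label{sec: reps}

\subsection{The order}

Let $G$ be a connected reductive group with a surjective character $\chi\colon G\to\Gm$ whose kernel $H$ is connected and semisimple. Fix a maximal torus $T$ and a system of positive roots. Let $\rho$ be half the sum of the positive roots, and let $L(\mu)$ be the irreducible representation of highest weight $\mu$. Write
\[
X(T)_\R=X'\oplus\R\chi,
\]
where $X'$ is spanned by the roots. Let $\xi\mapsto\bar\xi$ be the projection to $X'$.

Let $W$ be a representation of $G$. Its weights are always listed with multiplicity. Put $R=\op{Sym}W$ and $A=R^H$, graded by $A_i=\op{Hom}_G(\chi^i,R)$. Write $\det W=\chi^a$. The preimages of $U^\pm$ in $\op{Spec}R$ are the semi-stable loci on the two sides of the wall. Set
\[
\nabla=\sum_{\beta\in\op{wt}W}[-\tfrac14,\tfrac14]\,\bar\beta,\qquad
\mathcal L=\{\mu\in X(T)\text{ dominant}\mid\overline{\mu+\rho}\in\nabla\}.
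\]

Recall two notions from \cite{SVdB}. A representation is \emph{quasi-symmetric} if its weights on each line through the origin sum to zero. It is \emph{generic} if the points with closed orbit and trivial stabilizer form an open set whose complement has codimension at least two.

\begin{definition}\label{def: regular}
We call $W$ \emph{regular} if it is quasi-symmetric and generic as a representation of $H$, the set $\mathcal L$ is non-empty, and no $\overline{\mu+\rho}$ with $\mu\in\mathcal L$ lies on the boundary of $\nabla$.
\end{definition}

The set $\mathcal L$ is stable under adding $\chi$, and its cosets modulo $\Z\chi$ correspond to irreducible representations of $H$. Given a set of representatives $\mathcal L_0$, define
\[
L=\bigoplus_{\mu\in\mathcal L_0}L(\mu),\qquad\Lambda=(\op{End}L\otimes R)^H .
\]

\begin{proposition}[{\cite[Section 1.6]{SVdB}}]\label{prop: svdb}
If $W$ is regular, then $\Lambda$ is a noncommutative crepant resolution of $A$. That is, it is the endomorphism algebra of a reflexive $A$-module, it is maximal Cohen--Macaulay, and it has finite global dimension.
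\end{proposition}

Since $W$ is generic and $H$ is semisimple, we have $\omega_A=(\omega_R)^H=A(-a)$. So $\Lambda$ is a crepant order of index $a$. If $H$ acts freely on the semi-stable locus over $U^\pm$, then $\Lambda|_{U^\pm}$ is the endomorphism algebra of a vector bundle. In that case $\mathcal C^\pm$ is the $G$-equivariant derived category of the semi-stable locus.

The categories $\mathcal C^\pm$ do not depend on $\mathcal L_0$. The grading of $\Lambda$ does, and so does $Q(\Lambda)$.

\subsection{Dominated representations}

Let $\Delta\subset X(T)_\R$ be a polytope which projects onto $\nabla$. A \emph{slope} of $\Delta$ is a linear function $\lambda$ on $X(T)_\R$ with $\lambda(\chi)=1$ whose minimum on $\Delta+\R_{\ge0}\chi$ is attained along a facet.

\begin{definition}\label{def: dominated}
We call $W$ \emph{dominated} if there are a decomposition $W=W_1\oplus W_2\oplus W_3$, with $W_1$ quasi-symmetric for $G$, and a Weyl invariant polytope $\Pi\subset X'$, such that
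\[
\Delta=\sum_{\beta\in\op{wt}W_1}[-\tfrac14,\tfrac14]\,\beta+\sum_{\beta\in\op{wt}W_2}[-\tfrac12,\tfrac12]\,\beta+\Pi
\]
has the following properties:
\begin{enumerate}
\item $\Delta$ projects onto $\nabla$;
\item $\lambda(\beta)\le0$ for every slope $\lambda$ of $\Delta$ and every weight $\beta\notin\R\chi$ of $W_3$.
\end{enumerate}
\end{definition}

No symmetry or sign condition is placed on $W_2$. Its segments are twice as long as they are in $\nabla$, and $W_3$ has to provide room for them.

\begin{example}
A quasi-symmetric representation of $G$ is dominated, with $W=W_1$ and $\Pi=0$. If every weight outside $\R\chi$ has non-positive $\chi$-coordinate, then $W$ is dominated, with $W=W_3$ and $\Pi=\nabla$. These are the two situations mentioned in the introduction.
\end{example}

\begin{theorem}\label{thm: reps}
If $W$ is regular and dominated, then $\mathcal L_0$ can be chosen so that $\Lambda$ has Property $\mathtt B$. Hence Theorem~\ref{thm: wc} applies, and so does Corollary~\ref{cor: mf} when $\det W$ is trivial.
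\end{theorem}

\subsection{Boundedness of the kernel}\label{sec: bounded}

We assume that $W$ is regular and dominated. Choose $\epsilon>0$ so small that every dominant $\mu$ with $\overline{\mu+\rho}\in(1+\epsilon)\nabla$ belongs to $\mathcal L$. Set
\[
K=(1+\epsilon)\Delta+\R_{\ge0}\chi .
\]
This polyhedron is Weyl invariant. For $\mu\in\mathcal L$ define the \emph{height}
\[
h(\mu)=\max\{t\in\R\mid\mu+\rho-t\chi\in K\}.
\]
Since $h(\mu+\chi)=h(\mu)+1$, the heights form a discrete subset of $\R$. We take
\[
\mathcal L_0=\{\mu\in\mathcal L\mid0\le h(\mu)<1\}.
\]

The functor $F=\op{Hom}_H(L,-)$ is exact, and takes $G$-equivariant $R$-modules to graded $\Lambda$-modules. It has the following two properties.
\begin{itemize}
\item For $\mu\in\mathcal L$, the module $P_\mu=F(L(\mu)\otimes R)$ is a summand of $\Lambda(-\lfloor h(\mu)\rfloor)$. Each $\Lambda(i)$ is a sum of such modules.
\item We have $F(M)e=0$ if and only if $M$ contains no $L(\mu)$ with $\mu+\rho\in K$.
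\end{itemize}

\begin{lemma}\label{lem: koszul}
For every $\nu\in\mathcal L$, the $E$-module $P_\nu e$ has finite projective dimension.
\end{lemma}

\begin{proof}
Put $c=(1+\epsilon)/2$ and write
\[
(1+\epsilon)\Delta=\sum_j[-c,c]\,s_j+(1+\epsilon)\Pi .
\]
Here each non-zero weight of $W_2$ contributes one vector $s_j$, equal to that weight. Each line spanned by weights of $W_1$ also contributes one vector $s_j$, namely the sum of the weights of $W_1$ on one of its two rays.

For $\nu\in\mathcal L$ let $\xi=\nu+\rho-h(\nu)\chi$. This point lies on the boundary of $K$ and projects to the interior of $(1+\epsilon)\nabla$. So every facet of $K$ through $\xi$ corresponds to a slope. Let $\lambda$ be the average of these slopes. Then $\lambda(\chi)=1$, and $\lambda$ satisfies the inequalities of Definition~\ref{def: dominated}(2). Moreover $\xi$ is in the relative interior of the face of $K$ on which $\lambda$ is minimal. We can therefore write
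\begin{equation}\label{eq: xi}
\xi=\sum_jt_js_j+\pi,\qquad\pi\in(1+\epsilon)\Pi,
\end{equation}
where $t_j=-c\op{sgn}\lambda(s_j)$ if $\lambda(s_j)\ne0$, and $|t_j|<c$ otherwise. Let $n(\nu)$ be the number of $j$ with $\lambda(s_j)\ne0$.

If $h(\nu)\ge0$, then $P_\nu e$ is projective. For $h(\nu)<0$ we use descending induction on $h(\nu)$, and for fixed height ascending induction on $n(\nu)$.

\emph{Step 1: a complex killed by $e$.} The point $\xi$ is strictly dominant and minimizes $\lambda$ on a Weyl invariant set. Comparing $\xi$ with its reflections shows that $\lambda(\alpha)\le0$ for every positive root $\alpha$. Let $W^{>}\subset W$ be the sum of the weight spaces on which $\lambda$ is positive. It is stable under the Borel subgroup $B$ with negative roots. Put
\[
N=\op{RInd}_B^G\bigl(\C_\nu\otimes\op{Sym}(W/W^{>})\bigr),
\]
a complex of $G$-equivariant $R$-modules.

By Bott's theorem, $\op{RInd}_B^G\C_\tau$ vanishes if $\tau+\rho$ is singular. Otherwise it is a shift of $L(\tau^+)$, where $\tau^++\rho$ is the dominant conjugate of $\tau+\rho$. Every weight $\tau$ of $\C_\nu\otimes\op{Sym}(W/W^{>})$ satisfies
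\[
\lambda(\tau+\rho)\le\lambda(\xi)+h(\nu)<\min_K\lambda .
\]
So no Weyl conjugate of $\tau+\rho$ lies in $K$. Hence $F(N)e=0$.

The Koszul resolution exhibits $N$ as an iterated extension of shifts of the complexes
\[
\op{RInd}_B^G(\C_{\nu+\beta_I})\otimes R .
\]
Here $I$ runs over the subsets of the list of weights of $W^{>}$, and $\beta_I$ is the sum of the weights in $I$. The empty set contributes $L(\nu)\otimes R$. It therefore suffices to treat $\nu'=(\nu+\beta_I)^+$ for each non-empty $I$ for which it is defined.

\emph{Step 2: the other terms come earlier.} We claim that $\xi+\beta_I\in K$. A weight of $W_3$ in $I$ is a positive multiple of $\chi$, by Definition~\ref{def: dominated}(2). The remaining weights in $I$ change some of the coefficients $t_j$ in \eqref{eq: xi}. Each changed coefficient moves from an endpoint of $[-c,c]$ towards the other endpoint, by an amount in $(0,1]$. Since $2c>1$, it ends in the open interval. This proves the claim. By the choice of $\epsilon$ and Weyl invariance, we get $\nu'\in\mathcal L$ and $h(\nu')\ge h(\nu)$.

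Suppose that $h(\nu')=h(\nu)$. Then $I$ contains no weight of $W_3$, so at least one coefficient was changed. Let $\lambda'$ be the average of the slopes at the boundary point $\xi+\beta_I$. If $\lambda'(s_j)\ne0$, then the new coefficient of $s_j$ must be $\pm c$, because $\xi+\beta_I$ minimizes $\lambda'$. So that coefficient was not changed, and $\lambda(s_j)\ne0$. The Weyl group permutes the $s_j$ up to sign, so $n(\nu')<n(\nu)$. In both cases the induction hypothesis applies to $\nu'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: reps}]
Since $\Lambda$ has finite global dimension, Lemma~\ref{lem: koszul} shows that $Me$ has finite projective dimension for every finitely generated graded module $M$. We need a uniform bound.

The polynomial degree of $R$ gives $\Lambda$ and $E$ a second, non-negative grading. The degree zero part of $\Lambda$ is the semisimple algebra $\bar\Lambda=\op{End}_H(L)$, which has weight zero. The degree zero part of $E$ is
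\[
\bar E=\bigoplus_{i\ge0}\bar\Lambda(-i)e .
\]
Fix a finite resolution of $\bar\Lambda$ by finitely generated graded projective $\Lambda$-modules. For $i\gg0$ its twist by $(-i)$ is generated in non-negative weights, and so gives a projective resolution of $\bar\Lambda(-i)e$. Only finitely many other $i\ge0$ remain. Hence the right $E$-module $\bar E$ has finite projective dimension, say $d$.

The left $E$-module $e\tilde\Lambda$ is non-negatively graded by polynomial degree, so it has a minimal projective resolution. Since $\op{Tor}^E_n(\bar E,e\tilde\Lambda)=0$ for $n>d$, this resolution has length at most $d$. Thus $Q(\Lambda)$ is bounded.
\end{proof}

\subsection{The classical groups}

Let $H=\op{Sp}(S)$, or $H=\op{SO}(S)$ with $\dim S\ge3$. Let $\pm\varepsilon_1,\dots,\pm\varepsilon_r$ be the non-zero weights of $S$. Suppose that $W$ is a sum of characters of $G$ and of $n$ representations which restrict to $S$ on $H$. The $j$-th of these has a \emph{charge} $q_j\in\mathbb Q$, so that its weights outside $\R\chi$ are $\pm\varepsilon_i+q_j\chi$.

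\begin{corollary}\label{cor: classical}
Suppose that $n-\dim S$ is odd and positive. Suppose also that, for some $q\ge0$, every $q_j$ is at most $q$ and at least half of the $q_j$ are at most $-q$. Then $W$ is regular and dominated.

In particular, if $n-\dim S$ is odd and positive, all the $|q_j|$ are equal, and $\det W$ is trivial, then $\mathcal C^+\cong\mathcal C^-$ and $\MF^+\cong\MF^-$.
\end{corollary}

\begin{proof}
The restriction of $W$ to $H$ is self-dual. A tuple of $n$ vectors spanning $S$ has closed orbit and trivial stabilizer. The tuples which do not span have codimension $n-\dim S+1\ge2$. We have $\nabla=[-n/2,n/2]^r$, and this cube contains $\rho$. The coordinates of $\overline{\mu+\rho}$ lie in $\frac12\dim S+\Z$, which does not contain $n/2$. So $W$ is regular.

Let $W_1=0$. Let $W_2$ be the sum of the $b\le n/2$ copies of $S$ with $q_j>-q$, and let $W_3$ be the remaining summands. Take $\Pi=[b-n/2,\,n/2-b]^r$. Then $\Delta$ projects onto $\nabla$. A slope $\lambda$ is determined by $r$ independent equations, each of the form $\lambda(\varepsilon_i)=0$ or $\lambda(\pm\varepsilon_i+q_j\chi)=0$ with $|q_j|\le q$. Hence $|\lambda(\varepsilon_i)|\le q$ for all $i$, and condition (2) of Definition~\ref{def: dominated} holds.

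For the last statement, replace $\chi$ by $\chi^{-1}$ if necessary.
\end{proof}

\begin{question}
Is $\mathcal C^+$ equivalent to $\mathcal C^-$ for every regular $W$ with trivial determinant?
\end{question}

\section{A flop with irrational fibers}\label{sec: flop}

\subsection{The flop}

Let $V$ be a vector space of dimension $6$, and let $N\subset\bigwedge^2V^*$ be a general subspace of dimension $5$. Every non-zero form in $N$ has rank at least $4$. The planes which are isotropic for all of $N$ form a smooth Fano threefold $Y_{14}\subset\op{Gr}(2,V)$. The degenerate forms give a smooth cubic threefold $Y_3\subset\PP(N)$. Let $\mathcal U$ be the tautological bundle on $Y_{14}$, and $\mathcal K$ the bundle of kernels on $Y_3$. Both are rank two subbundles of $V\otimes\OO$, and the determinant of each is the canonical bundle.

Kuznetsov \cite[Theorem 2.18]{Kuz} shows that $\PP(\mathcal U)$ and $\PP(\mathcal K)$ map birationally onto the same quartic hypersurface in $\PP(V)$, the Palatini quartic. Each map contracts a ruled surface onto the singular curve of the quartic, and is an isomorphism elsewhere. It follows that
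\[
X_{14}=\PP_{Y_{14}}(\mathcal U\oplus\OO)\qquad\text{and}\qquad X_3=\PP_{Y_3}(\mathcal K\oplus\OO)
\]
are small resolutions of the cone over the quartic in $\PP(V\oplus\C)=\PP^6$. Both have Picard number two, and both canonical bundles are pulled back from $\OO_{\PP^6}(-3)$. The fibers over the vertex are $Y_{14}$ and $Y_3$, so the two resolutions are different. Thus $X_{14}\dashrightarrow X_3$ is a flop.

\begin{theorem}\label{thm: flop}
There is an equivalence $\Db(\op{coh}X_{14})\cong\Db(\op{coh}X_3)$ which is linear over $\PP^6$.
\end{theorem}

Let $T_{14}$ and $T_3$ be the total spaces of $\mathcal U$ and $\mathcal K$, with $\Gm$ scaling the fibers. We will identify their equivariant derived categories with the two sides of Corollary~\ref{cor: mf}, linearly over $\mathcal V=[V/\Gm]$.

We use Kn\"orrer periodicity in two forms, both of which can be found in \cite{Hir}. All groups are reductive and all varieties are smooth.
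\begin{itemize}
\item[(K1)] Let $s$ be an invariant regular section of an equivariant vector bundle, viewed as a potential on the total space of the dual bundle. Let an additional $\Gm$ scale the fibers. Then the equivariant factorization category is equivalent to the equivariant bounded derived category of the zero locus of $s$. The equivalence is linear over the base.
\item[(K2)] Add to a flat potential the pairing between a representation and its dual, the latter twisted by the character of the potential. Then tensoring with the Koszul factorization of this pairing is an equivalence of equivariant factorization categories.
\end{itemize}

\subsection{The model}

Let $\dim S=2$ and $G=\op{GL}(S)$, and let $\chi=\det S^*$. Let $R$ be the ring of functions on the space of triples
\[
(x,y,p)\in\op{Hom}(S,V)\times S\times(N\otimes\det S).
\]
Thus
\[
W=S^{\oplus6}\oplus S^*\oplus\chi^{\oplus5}.
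\]
This representation is not quasi-symmetric, and it has non-central weights on both sides of the wall. Its determinant is trivial. It contains seven two-dimensional summands, with charges $\pm\frac12$. So Corollary~\ref{cor: classical} applies, and the restriction of $L$ to $H=\op{SL}(S)$ is $\C\oplus S\oplus\op{Sym}^2S$.

Consider the $G$-invariants
\[
w=\langle p,\textstyle\bigwedge^2x\rangle,\qquad u=x(y)\in V .
\]
Let $\mathbb T=\Gm^2$, where the first factor scales $p$ and the second scales $y$. Then $u$ defines a map $[\op{Spec}A_0/\mathbb T]\to\mathcal V$. We obtain a $\mathcal V$-linear equivalence
\begin{equation}\label{eq: mf}
\MF^-\cong\MF^+ .
\end{equation}

The ring $A$ is generated by the coordinates of $\bigwedge^2x$, $u$ and $p$, which have weights $-1$, $0$ and $1$. So $U^-$ is the locus where $x$ has rank two, and $U^+$ is the locus where $p\ne0$.

\begin{lemma}\label{lem: V14}
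There is a $\mathcal V$-linear equivalence $\MF^-\cong\Db(\op{coh}^{\Gm}T_{14})$.
\end{lemma}

\begin{proof}
The group $G$ acts freely where $x$ has rank two. The pairs $(x,y)$ modulo $G$ form the total space of the tautological bundle on $\op{Gr}(2,V)$. Over it, $p$ is the fiber coordinate of a vector bundle of rank five. The potential is linear in $p$, and corresponds to the regular section which cuts out $T_{14}$. Now apply (K1).
\end{proof}

\subsection{The cubic side}\label{sec: cubic}

Over $U^+$ the points with $x=0$ and $y=0$ have stabilizer $H$, so more work is required. The category $\MF^+$ is linear over $\PP(N)\times\mathcal V$. We study it locally on $\PP(N)$ and then glue.

Since the forms have rank at least $4$, we can cover $\PP(N)$ by affine open sets $B$ with the following property. The tautological line bundle has a generator $\omega$ over $B$, and in some basis of $V\otimes\OO_B$ we have
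\[
\omega=f\,e_1^*\wedge e_2^*+e_3^*\wedge e_4^*+e_5^*\wedge e_6^* .
\]
Write $x_i\in S^*$ and $u_i=x_i(y)$ for the components of $x$ and $u$ in this basis. Then
\begin{equation}\label{eq: T3}
T_3|_B=\{f=u_3=u_4=u_5=u_6=0\}\subset B\times V .
\end{equation}

Let $\MF^+_B$ be the restriction of $\MF^+$ to $B$. We use the first factor of $\mathbb T$ to set $p=\omega$. This identifies $\MF^+_B$ with a full subcategory of the $G\times\Gm$-equivariant factorizations of
\[
w=f\,x_1\wedge x_2+x_3\wedge x_4+x_5\wedge x_6
\]
on $B\times\op{Hom}(S,V)\times S$. The subcategory is generated by the factorizations whose terms are built from $\C$, $S$ and $\op{Sym}^2S$, up to characters. Write $\langle i\rangle$ for the twist by a character of the remaining $\Gm$.

\begin{lemma}\label{lem: local}
There is an equivalence $\MF^+_B\cong\Db(\op{coh}^{\Gm}T_3|_B)$, which is compatible with $\langle i\rangle$ and linear over $\C[B][u_1,u_2]$. If $\mathcal E_B$ corresponds to the structure sheaf, then
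\[
\bigoplus_i\op{Ext}^*(\mathcal E_B,\mathcal E_B\langle i\rangle)=\C[T_3|_B]
\]
as graded algebras over $\C[B\times V]$.
\end{lemma}

\begin{proof}
Let $\Omega$ be the product of $B$ with the space of triples $(x_1,x_2,y)$. The $H$-invariants $m=x_1\wedge x_2$, $u_1$ and $u_2$ give the quotient map
\[
\pi\colon\Omega\to B\times\mathbb A^3 .
\]
It is an $H$-torsor away from $B\times0$. By (K2), every factorization $M$ of $w$ is isomorphic to $M'\boxtimes\mathcal{K}os$. Here $M'$ is a factorization of $fm$ on $\Omega$, and $\mathcal{K}os$ is the Koszul factorization of $x_3\wedge x_4+x_5\wedge x_6$. Its underlying $H$-representation is $\bigwedge^*(S\oplus S)$, which has highest weight $2$.

The functor $\pi^*$ is fully-faithful, and its right adjoint $\pi_*$ takes $H$-invariants. If $M'$ is a pullback along $\pi$, then $M$ lies in $\MF^+_B$. We prove the converse.

Let $M$ have terms built from $\C$, $S$ and $\op{Sym}^2S$. For a closed point $b\in B$, restriction to the origin over $b$ turns $M$ into a two-periodic complex of representations of $H$. Call its cohomology $M(b)$. Then
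\[
M(b)=M'(b)\otimes\textstyle\bigwedge^*(S\oplus S).
\]
The weights of $M(b)$ are at most $2$, so $H$ acts trivially on $M'(b)$. Let $C$ be the cone of $\pi^*\pi_*M'\to M'$. Then $\pi_*C=0$, and $H$ acts trivially on each $C(b)$.

To show that $C=0$, we may forget all equivariance except that for $H$, and localize at a closed point $z$ of $B\times\mathbb A^3$. If $z\notin B\times0$, then $C$ is a pullback because $\pi$ is a torsor there.

Suppose that $z=(b,0)$. The origin is then the only closed orbit of the localization. So a map of equivariant vector bundles is invertible as soon as it is invertible at the origin. We can therefore split off contractible summands of $C$ until its differential vanishes at the origin. The underlying bundle is then $C(b)\otimes\OO$, so $C$ is again a pullback. In both cases $C=\pi^*\pi_*C=0$.

Thus $\MF^+_B$ is the category of equivariant factorizations of $fm$ on $B\times\mathbb A^3$. The group $G/H$ scales $m$ and fixes $u_1$ and $u_2$. So (K1) and \eqref{eq: T3} give the equivalence.

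It remains to check that $u_3,\dots,u_6$ act as zero. Use $S\cong S^*\otimes\det S$ to define the semi-invariant derivation $\partial$ which differentiates $x_4$ in the direction $y$. Then $\partial w=\pm u_3$. Applying $\partial$ to the equation $d^2=w$ shows that $\partial(d)$ is a null-homotopy for $\pm u_3$. The other three coordinates are handled in the same way.
\end{proof}

\begin{proposition}\label{prop: cubic}
There is a $\mathcal V$-linear equivalence $\MF^+\cong\Db(\op{coh}^{\Gm}T_3)$.
\end{proposition}

\begin{proof}
Let $\mathcal M$ be the ind-completion of $\MF^+$. It is a module over the derived category of $\PP(N)\times\mathcal V$, so its restrictions to open subsets of $\PP(N)$ satisfy Zariski descent. Its restriction to $B$ is the ind-completion of $\MF^+_B$.

Consider two sets $B$ and $B'$ of the cover. Over $B\cap B'$, Lemma~\ref{lem: local} for $B$ identifies $\mathcal E_{B'}$ with a perfect complex on $T_3$ whose derived endomorphism algebra is $\OO$. Such a complex is a shifted line bundle. An equivariant line bundle on $T_3$ is pulled back from $Y_3$, up to a twist. So $\mathcal E_{B'}$ is isomorphic to some $\mathcal E_B\langle i\rangle[j]$, locally on $Y_3$. Since $Y_3$ is irreducible, we can twist and shift the objects $\mathcal E_B$ so that $i=j=0$ on every overlap.

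The objects of $\mathcal M$ which are locally isomorphic to the $\mathcal E_B$ have no negative self-extensions, and their automorphism sheaf is $\OO_{Y_3}^\times$. So they form a Zariski gerbe on $Y_3$ banded by $\OO_{Y_3}^\times$. As $Y_3$ is smooth, $H^2_{\op{Zar}}(Y_3,\OO^\times)=0$. Hence the gerbe has a global object $\mathcal E$.

By Lemma~\ref{lem: local}, the endomorphism algebra of $\mathcal E$ relative to $\PP(N)\times\mathcal V$ is the structure sheaf of $[T_3/\Gm]$. Therefore $\mathcal Hom(\mathcal E,-)$ is a linear functor from $\mathcal M$ to $\op D(\op{Qcoh}^{\Gm}T_3)$. It is an equivalence over each $B$, and so it is an equivalence. Passing to compact objects finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: flop}]
Lemma~\ref{lem: V14}, equation~\eqref{eq: mf} and Proposition~\ref{prop: cubic} give a $\mathcal V$-linear equivalence
\[
\Db(\op{coh}^{\Gm}T_{14})\cong\Db(\op{coh}^{\Gm}T_3).
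\]
The projection $V\oplus\C\to V$ induces a smooth map $\PP^6\to\mathcal V$. The base changes of $[T_{14}/\Gm]$ and $[T_3/\Gm]$ along this map are $X_{14}$ and $X_3$. For quotient stacks of this kind, the category of perfect complexes on a fiber product is the relative tensor product of the categories of perfect complexes \cite[Theorem 1.2]{BFN}. Tensoring the equivalence with $\op{Perf}\PP^6$ over $\op{Perf}\mathcal V$ therefore proves the theorem.
\end{proof}

\begin{remark}
We can base change once more, along the double cover of $\PP^6$ branched over a general sextic. This gives two birational smooth projective fivefolds with trivial canonical bundle which are derived equivalent. The flop between them replaces two copies of $Y_{14}$ by two cubic threefolds.
\end{remark}

\end{document}
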